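\documentclass[twocolumn,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Semiclassical evolution beyond the Ehrenfest time for softly chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Herman-Kluk propagator is compared with exact quantum evolution for kicked maps with analytic potentials, with no assumption on how regular and chaotic orbits share phase space. We give zero weight to the trajectories that cross folds, where stretching accumulated in the past is undone in the future. The resulting leading-order propagator is proved to agree, in operator norm, with quantum evolution in the presence of an absorber on the folds, for a number of kicks that grows as a power of $1/\hbar$. Its norm cannot diverge in this range, and its normalization deficit bounds its error. For the coserf map inside an invariant curve, and for the standard map at any kicking strength, the mean error over initial coherent states vanishes as $\hbar\to0$ for any number of Ehrenfest times. If the absorbed amplitude is launched again, every state is propagated accurately over the whole algebraic range.
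\end{abstract}

\maketitle

\section{Introduction}

A typical Hamiltonian system is neither integrable nor uniformly unstable. Its phase space holds islands of all sizes, surrounded by chaotic orbits whose stretching rates vary without control. This \emph{soft chaos} offers neither the action variables nor the transverse stable and unstable directions on which long-time semiclassical analysis usually rests.

Numerical evidence is nevertheless encouraging. Tomsovic, Heller and collaborators found that trajectory sums outlive the Ehrenfest time, and argued that errors originate in tight folds of the evolving classical filament \cite{TH,STH}. Maitra tested the Herman-Kluk (HK) propagator \cite{HK} on the standard map \cite{Maitra}. Lando and Ozorio de Almeida \cite{LO} followed a coherent state under their softly chaotic ``coserf'' map and observed that HK stays accurate for several Ehrenfest times. At the strongest kicks its normalization was lost and the approximation failed. They asked for how long classical orbits reproduce quantum evolution, and which sub-Planckian structures are harmful. In applications, troublesome trajectories are often discarded or filtered on empirical grounds \cite{Kay,DLC}.

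Rigorous results fall into two groups. For general Hamiltonians, Swart and Rousse \cite{SR} and Robert \cite{Robert} justified HK up to a small multiple of $\log(1/\hbar)$, which in \cite{Robert} is $\log(1/\hbar)/4\delta$, with $\delta$ a bound on the Hamiltonian's Hessian. Longer times have required hyperbolicity. For Anosov maps, Faure extended the trace formula to any multiple of the Ehrenfest time \cite{Faure}, and Faure and Tsujii obtained a long-time trace formula for a quantization built from the prequantum transfer operator \cite{FT}. Schubert reached times $\hbar^{-1/2}$ for special states on surfaces of constant negative curvature \cite{Schubert}. Recent work on coherent states \cite{Taboada} and long-time traces \cite{Moy} also assumes a hyperbolic structure.

We here drop that assumption. The HK integrand is multiplied by a classical weight that removes the trajectories crossing folds, and is otherwise left untouched. For every kicked map whose potential has a bounded analytic second derivative, and for up to $\hbar^{-1/160}$ kicks, we prove that: a) this pruned propagator equals the exact one with an absorber inserted, up to $\hbar^{1/16}$ in operator norm; b) its normalization certifies its accuracy, state by state; c) on an invariant region, its mean error is bounded by a classical density of states, and vanishes over any fixed number of Ehrenfest times; d) relaunching what was absorbed restores the exact propagator up to $\hbar^{1/20}$. The exponents are not optimized. By an Ehrenfest time we mean that of chaotic motion, which is proportional to $\log(1/\hbar)$.

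Section~II defines folds and estimates their frequency, and Sec.~III introduces the quantum map with its absorber. The pruned propagator is set up in Sec.~IV and its accuracy is established in Sec.~V. Sections~VI and VII discuss the results and their limits. Two lemmas are proved in the appendices.

\section{Classical maps}

\subsection{Discrete dynamics}

Fix a kicking strength $T>0$ and a real potential $V$ such that $V''$ is holomorphic and bounded in a strip around the real axis. The map $z_{i+1}=\Phi(z_i)$, with $z=(q,p)$, is
\begin{equation}
q_{i+1}=q_i+Tp_i,\qquad p_{i+1}=p_i-TV'(q_{i+1}).
\end{equation}
Examples are the standard map, $V\propto\cos q$, and the coserf map \cite{LO},
\begin{equation}
V(q)=\frac{q^2}{2}-2\cos q-\frac{\sqrt\pi}{2}\operatorname{erf}(q).
\end{equation}
We measure time in kicks and interpolate between them with the Hamiltonian $H=Tp^2$ for $j<t<j+\frac12$ and $H=2TV(q)$ for $j+\frac12<t<j+1$. The action $S_t=\int_0^t(p\dot q-H)\,dt'$ is the usual discrete action at integer times, and $dS_t=p_t\,dq_t-p_0\,dq_0$.

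Throughout, $C$ denotes constants that depend only on $V$, $T$ and the region $\Omega$ introduced below, and $\hbar$ is small enough in terms of these data.

\subsection{The monodromy matrix and its folds}

For $k\in\mathbb Z$ let $M_k(z)=\partial\Phi^k/\partial z$ and $\sigma_k=\|M_k\|=\|M_k^{-1}\|$. Put $e^\lambda=\max(2,\sup\sigma_1)$ and
\begin{equation}
\Lambda=\hbar^{-1/40},\quad L=\Big\lfloor\frac{\log\Lambda}{4\lambda}\Big\rfloor,\quad r=\Lambda^{-8}.
\end{equation}
We fix a total number of kicks $n$ with
\begin{equation}
L\le n\le\Lambda^{1/4}=\hbar^{-1/160}. \label{range}
\end{equation}

A pair of integers $0\le a,b\le n$ is a \emph{window} of $z$ if $\sigma_k(z)\le\Lambda$ for $-a<k<b$. We call $z$ a \emph{fold point} if one of its windows satisfies
\begin{equation}
\|M_bM_{-a}^{-1}\|\le\Lambda^{-1/2}\sigma_{-a}\sigma_b. \label{fold}
\end{equation}
The left side is the stretching from time $-a$ to time $b$. It falls far below the product of the two partial stretchings when the direction expanded by the past nearly coincides with the one contracted by the future. This is the cancellation excluded in the avalanche principle of Goldstein and Schlag \cite{GS}. Since $\sigma_b\le\|M_bM_{-a}^{-1}\|\sigma_{-a}$, and likewise with the two ends exchanged, \eqref{fold} implies
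\begin{equation}
\sigma_{-a}\ge\Lambda^{1/4},\qquad\sigma_b\ge\Lambda^{1/4}. \label{both}
\end{equation}
In particular, \eqref{fold} never holds with $a<L$.

Let $B$ be the set of fold points and $B_L=\bigcup_{0\le k<L}\Phi^{-k}B$. Choose a Gevrey bump function $\eta\ge0$ supported in the unit disk, with unit integral and $\int|\partial^\gamma\eta|\le(C|\gamma|^2)^{|\gamma|}$, and let $\eta_r=r^{-2}\eta(\cdot/r)$. The weight used in this paper is
\begin{equation}
\chi=\eta_r*\mathbf 1_{\{\operatorname{dist}(\cdot,B_L)>2r\}}.
\end{equation}
It takes values in $[0,1]$, vanishes near $B_L$, and equals one at distances from $B_L$ larger than $3r$.

\begin{lemma}\label{stab}
If $(a,b)$ is a window of $z^*$ and $-a\le k\le b$, then $\Phi^k$ is holomorphic in the complex ball $|z-z^*|\le\Lambda^{-4}$, where
\[
|\Phi^kz-\Phi^kz^*|\le2e^\lambda\Lambda|z-z^*|.
\]
\end{lemma}

\emph{Proof.} The maps $\Phi^{\pm1}$ are holomorphic, with bounded second derivatives, in a fixed tube around the real plane. For $k>0$ the deviation $\xi_k=\Phi^kz-\Phi^kz^*$ obeys
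\[
\xi_k=M_k\xi_0+\sum_{0\le l<k}M_kM_{l+1}^{-1}\,O(|\xi_l|^2).
\]
The first term is at most $e^\lambda\Lambda|\xi_0|$. If the claim holds for $l<k$, the sum is at most $Cn\Lambda^4|\xi_0|^2\le C\Lambda^{1/4}|\xi_0|$, which closes the induction. Negative $k$ is treated in the same way. \qed

\subsection{The Hessian of the action}

To count folds we need an invariant region of finite area. We let $\Omega$ be either
\begin{itemize}
\item[(i)] a bounded open set with $\Phi(\Omega)=\Omega$, bounded by finitely many rectifiable closed curves; or
\item[(ii)] for $2\pi$-periodic $V$, a cell of the lattice $\Gamma=2\pi\mathbb Z\times(2\pi/T)\mathbb Z$, viewed as a torus.
\end{itemize}
The interior of a smooth invariant curve is of type (i), whatever it contains. Along the orbit of $z$, the Hessian of the discrete action is $1/T$ times the operator
\begin{equation}
(\mathcal H_zu)_k=2u_k-u_{k+1}-u_{k-1}-T^2V''(q_k)u_k
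\end{equation}
on $\ell^2(\mathbb Z)$. Let $dN$ be its density of states, that is, its spectral measure at site $0$ averaged over $z\in\Omega$. We write $N(\delta)$ for the weight of $[-\delta,\delta]$. This function is purely classical and independent of $\hbar$.

\begin{lemma}\label{dos}
The fraction $\mu$ of $\Omega$ on which $\chi<1$ satisfies $\mu\le4nN(C\hbar^{1/160})$. Moreover, $N(\delta)\log(1/\delta)\to0$ as $\delta\to0$.
\end{lemma}

\emph{Proof.} Let $z^*$ satisfy \eqref{fold}, and let $v_-$ and $v_+$ be the unit vectors most contracted by $M_{-a}$ and $M_b$. Then
\[
|M_bv_-|\le\|M_bM_{-a}^{-1}\|/\sigma_{-a}\le\Lambda^{-1/2}\sigma_b,
\]
so $|v_+-v_-|\le2\Lambda^{-1/2}$ for a suitable choice of signs. Consider the sequence equal to $M_kv_-$ for $-a\le k\le0$, to $M_kv_+$ for $0<k\le b$, and to zero otherwise. It obeys the linearized map except at the junction and at the two ends, where by \eqref{both} the mismatch is $O(\Lambda^{-1/4})$. Its position components $u_k$ therefore satisfy $|u_0|+|u_1|\ge1/C$ and
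\begin{equation}
\|\mathcal H_{z^*}u\|\le C\Lambda^{-1/4}\|u\|. \label{quasi}
\end{equation}

If $\chi(z)<1$, some $\Phi^kz$ with $0\le k<L$ lies within $3re^{\lambda L}\le\Lambda^{-7}$ of such a $z^*$. By Lemma~\ref{stab}, the values of $V''$ along the two orbits differ by $O(\Lambda^{-6})$ on the support of $u$. Hence there is a unit vector $u$, supported in $I=[-n,n+L-1]$, with $\|\mathcal H_zu\|\le\delta/2$ for $\delta=C\Lambda^{-1/4}$. The spectral projector $\Pi$ of $\mathcal H_z$ on $[-\delta,\delta]$ then obeys
\[
\sum_{k\in I}\Pi_{kk}\ge\langle u|\Pi|u\rangle\ge\frac34.
\]
By invariance of area, each $\Pi_{kk}$ has mean $N(\delta)$. Since $I$ has at most $3n$ sites, the first claim follows.

For an ergodic discrete Schr\"odinger operator with bounded potential, the Thouless formula states that $\int\log|E-E'|\,dN(E')$ equals the Lyapunov exponent at $E$, and so is nonnegative, for every $E$ \cite{CS}. Apply it at $E=0$ to each ergodic component of the area measure, and average. The spectra are uniformly bounded, so $\int_{|E|<1}\log(1/|E|)\,dN$ is finite. Its part over $|E|\le\delta$ tends to zero and dominates $N(\delta)\log(1/\delta)$. \qed

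\section{Quantum maps}

\subsection{Quantum kicked systems}

One kick is quantized by \cite{Berry}
\begin{equation}
U=e^{-\ii TV(\hat q)/\hbar}\,e^{-\ii T\hat p^2/2\hbar},
\end{equation}
which is also the unit-time propagator of the interpolating Hamiltonian $\hat H$. We use the coherent states
\begin{equation}
g_z(x)=(\pi\hbar)^{-1/4}e^{-(x-q)^2/2\hbar+\ii p(x-q)/\hbar}
\end{equation}
and the anti-Wick quantization
\begin{equation}
\Op(f)=\int\frac{dw}{2\pi\hbar}\,f(w)\,|g_w\rangle\langle g_w|.
\end{equation}
It preserves positivity, with $\Op(1)=1$ and $\|\Op(f)\|\le\sup|f|$. Thus $\hat\chi=\Op(\chi)$ lies between $0$ and $1$.

\subsection{Absorption at the folds}

Let the absorber $\hat\chi$ act once every $L$ kicks. The resulting evolution is $Q_k=U^k$ for $k\le L$, and
\begin{equation}
Q_k=U^{k-lL}\hat\chi\,Q_{lL},\qquad lL<k\le(l+1)L.
\end{equation}
Such interrupted evolutions are familiar from the study of Anosov systems \cite{AN}. For normalized $\psi$ we have
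\begin{align}
\|(U^k-Q_k)\psi\|^2&\le\!\!\sum_{0<lL<k}\!\!\langle U^{lL}\psi|1-\hat\chi|U^{lL}\psi\rangle, \label{union}\\
\|(U^k-Q_k)\psi\|^2&\le\frac kL\big(1-\|Q_k\psi\|^2\big). \label{post}
\end{align}
The first inequality is a form of the quantum union bound \cite{Gao}. To prove it, write $u-\hat\chi v=\hat\chi(u-v)+(1-\hat\chi)u$. Convexity in the spectral representation of $\hat\chi$ gives
\[
\|u-\hat\chi v\|^2\le\|u-v\|^2+\langle u|1-\hat\chi|u\rangle,
\]
which we apply at each absorption. For the second, write
\[
U^k-Q_k=\sum_{0<lL<k}U^{k-lL}(1-\hat\chi)Q_{lL}.
\]
Apply the Cauchy-Schwarz inequality and $(1-\hat\chi)^2\le1-\hat\chi^2$. The resulting sum telescopes.

\section{Initial value representations}

\subsection{The pruned Herman-Kluk propagator}

Put $\zeta(z)=q+\ii p$ and $\partial_\zeta=\frac12(\partial_q-\ii\partial_p)$, the derivatives being taken with respect to the initial point $z=z_0$. The HK prefactor is $R_t=Z_t^{1/2}$, continued from $R_0=1$, where
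\begin{equation}
Z_t=\partial_\zeta\zeta(z_t)=\frac12\Big[\frac{\partial q_t}{\partial q}+\frac{\partial p_t}{\partial p}+\ii\frac{\partial p_t}{\partial q}-\ii\frac{\partial q_t}{\partial p}\Big].
\end{equation}
It never vanishes, and $R_*=\sup_{z,\,t\le n}|R_t|$ is at most $Ce^{\lambda n/2}$. For an amplitude $F(z)$ define
\begin{equation}
K_t[F]=\int\frac{dz}{2\pi\hbar}\,F\,R_t\,e^{\ii S_t/\hbar}|g_{z_t}\rangle\langle g_z|. \label{KF}
\end{equation}
The standard HK propagator is $K_k[1]$. The \emph{pruned} propagator is
\begin{equation}
\mathcal K_k=K_k\Big[\prod_{0<lL<k}\chi(z_{lL})\Big]. \label{pruned}
\end{equation}
It integrates over complete classical trajectories, with their usual actions and prefactors, and contains no higher-order corrections.

Area preservation and the Cauchy-Schwarz inequality give the crude estimate
\begin{equation}
\|K_t[F]\|\le R_*\sup|F|. \label{crude}
\end{equation}
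Over the range \eqref{range}, $R_*$ can exceed every power of $1/\hbar$. This is the difficulty to be overcome.

\subsection{Integration by parts}

We use the standard identity behind HK \cite{SR,Robert}. Let $y=x-q_t$ and $D=Z_t^{-1}\partial_\zeta$. The relation $dS_t=p_t\,dq_t-p\,dq$ implies that $\hbar D$ acts on $e^{\ii S_t/\hbar}g_{z_t}(x)\overline{g_z(x')}$ as multiplication by $y$. Set
\begin{equation}
\beta=Dq_t,\qquad\kappa=D\log Z_t,\qquad\tilde D=D-\kappa/2.
\end{equation}
An integration by parts, valid on Schwartz states, shows that inserting $y^d$ into \eqref{KF} has the same effect as replacing $F$ by $P_dF$, where $P_0=1$, $P_1=-\hbar\tilde D$ and
\begin{equation}
P_dF=-\hbar P_{d-1}(\tilde DF)+(d-1)\hbar P_{d-2}(\beta F). \label{Pd}
\end{equation}

\section{Long-time accuracy}

\subsection{Comparison with the absorbing evolution}

\begin{theorem}\label{main}
For all $k\le n\le\hbar^{-1/160}$,
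\begin{equation}
\|\mathcal K_k-Q_k\|\le\hbar^{1/16}.
\end{equation}
\end{theorem}

The proof combines two observations. Away from folds, every correction to HK is a convergent sum of products of functions that each depend on the trajectory at a single time. Such a product can be turned back into a product of bounded operators, at the price of smaller corrections of the same kind. We repeat this exchange about $\Lambda\gg n$ times, after which even \eqref{crude} suffices for what is left.

\emph{Amplitudes.} Put $m=3\lceil\Lambda\rceil$ and $\rho=\Lambda^{-12}$. For $\nu\le m$ and a function $f$ on the plane, let
\begin{equation}
\|f\|_\nu=\sum_{|\gamma|\le\nu}\frac{\rho^{|\gamma|}}{\gamma!}\sup|\partial^\gamma f|.
\end{equation}
This norm is submultiplicative, and a first derivative obeys $\|\partial f\|_{\nu-1}\le(m/\rho)\|f\|_\nu$. Furthermore,
\begin{equation}
|\partial^\gamma f|\le c\,(C\Lambda^{10})^{|\gamma|}\ \ (|\gamma|\le m)\ \Rightarrow\ \|f\|_m\le c\,e^{C\Lambda^{-2}}. \label{crit}
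\end{equation}
This applies to $\chi$ with $c=1$. By Cauchy's estimates, a function holomorphic and bounded by $c$ in a fixed tube has $\|f\|_m\le2c$.

Fix an integer $0\le j<n$ and a time $t\in[j,j+1]$. We consider functions of the initial point of the form
\begin{equation}
F(z)=\sum_\alpha\prod_{i=0}^jf_{\alpha i}(z_i), \label{rep}
\end{equation}
and let $\|F\|_\nu$ be the infimum of $\sum_\alpha\prod_i\|f_{\alpha i}\|_\nu$ over such representations. These functions form a Banach algebra. A representation is \emph{admissible} if $f_{\alpha i}$ is supported in $\operatorname{supp}\chi$ whenever $i$ is a positive multiple of $L$. The infimum over admissible representations is denoted by $|F|_\nu$. Clearly $|GF|_\nu\le\|G\|_\nu|F|_\nu$.

Call an initial point \emph{clear} if $z_i\notin B$ for $L\le i\le j$. Each term of an admissible representation vanishes at points that are not clear, and this remains true when its factors are differentiated.

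\begin{lemma}\label{coef}
At all clear points, the components of $Dz_i$ $(i\le j)$ and the function $\beta$ agree with functions of the form \eqref{rep} with $\|\cdot\|_m\le C\Lambda^2$. The same holds for $\kappa$, with the bound $Cn\Lambda^4$.
\end{lemma}

This is proved in Appendix~A. By the chain rule, $D$ acts on \eqref{rep} as $\sum_i(Dz_i)\cdot\nabla_{z_i}$. For admissible $F$ only clear points matter, so the coefficients may be replaced by those of Lemma~\ref{coef}. Since $Cn(m/\rho)\Lambda^2+Cn\Lambda^4\le\Lambda^{16}$,
\begin{equation}
|\tilde DF|_{\nu-1}\le\Lambda^{16}|F|_\nu. \label{Dbound}
\end{equation}
With $\hbar=\Lambda^{-40}$, the two terms of \eqref{Pd} carry factors of at most $\Lambda^{-24}$ and $C\Lambda^{-37}$. Induction then gives
\begin{equation}
|P_dF|_{\nu-d}\le\Lambda^{-18d}|F|_\nu,\qquad d\le\nu\le m. \label{Pbound}
\end{equation}
These bounds lead to the next lemma, proved in Appendix~B.

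\begin{lemma}\label{defect}
Let $\theta=\Lambda^{-3}$ and $1\le s\le m/3$. Let $F=\prod_{i\le j}f_i(z_i)$ be an admissible product, let $F'$ be this product without its last factor, and put $\omega=\prod_i\|f_i\|_{3s}$. Each of the operators
\[
\Big(\partial_t+\frac{\ii}{\hbar}\hat H\Big)K_t[F],\qquad\Op(f_j)K_j[F']-K_j[F]
\]
has the form $\sum_{l=1}^sK_t[F_l]+E$, with $t=j$ for the second one, where
\[
|F_l|_{3(s-l)}\le\theta^l\omega,\qquad\|E\|\le\theta^sR_*\omega.
\]
\end{lemma}

\emph{Proof of Theorem~\ref{main}.} Let $x_s$ be the supremum of $\|K_t[F]\|$ over all $j<n$, all $t\in[j,j+1]$ and all $F$ with $|F|_{3s}\le1$. By \eqref{crude}, $x_s\le R_*$. For an admissible product $F$, compare $K_t[F]$ with
\[
\hat F=U(t,j)\Op(f_j)\,U\Op(f_{j-1})\cdots U\Op(f_0),
\]
where $U(t,j)$ is the exact propagator from $j$ to $t$. Note that $\|\hat F\|\le\omega$.

Start from $K_0[1]=1$. Apply the second part of Lemma~\ref{defect} at each integer time, and the first part with Duhamel's formula in between. There are at most $n$ insertions, and the total time is at most $n$. An error created at step $i$ involves only $f_0,\dots,f_i$, and is then acted on by operators of total norm at most $\prod_{i'>i}\|f_{i'}\|_{3s}$. Hence
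\begin{gather}
\|K_t[F]-\hat F\|\le\omega\,\epsilon_s, \label{compare}\\
\epsilon_s=2n\Big(\sum_{l=1}^s\theta^lx_{s-l}+\theta^sR_*\Big). \notag
\end{gather}
Summing over the terms of \eqref{rep} gives $x_s\le1+\epsilon_s$.

Put $\tau=8n\theta\le8\Lambda^{-11/4}$. We claim that $x_s\le2+\tau^sR_*$, which is true for $s=0$. If it holds below $s$, then
\begin{align*}
\epsilon_s&\le\frac{4n\theta}{1-\theta}+2n\tau^sR_*\Big(\sum_{l\ge1}(8n)^{-l}+(8n)^{-s}\Big)\\
&\le\tau+\tau^sR_*,
\end{align*}
and the claim follows for $s$.

Now take $s=\lceil\Lambda\rceil$. Since $R_*\le C\exp(\lambda\Lambda^{1/4}/2)$, we have $\tau^sR_*\le\tau$. Choose $t=k$, $j=k-1$, and $f_i=\chi$ when $i$ is a positive multiple of $L$, with $f_i=1$ otherwise. Then $K_t[F]=\mathcal K_k$ and $\hat F=Q_k$, while \eqref{crit} gives $\omega\le\exp(Cn\Lambda^{-2})\le2$. The right side of \eqref{compare} is at most $4\tau\le\Lambda^{-5/2}=\hbar^{1/16}$. \qed

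\subsection{Normalization}

\begin{corollary}\label{norm}
For every normalized $\psi$ and $k\le n$, we have $\|\mathcal K_k\psi\|\le1+\hbar^{1/16}$ and
\begin{equation}
\|(\mathcal K_k-U^k)\psi\|^2\le\frac{2k}{L}\big(1-\|\mathcal K_k\psi\|^2\big)+\hbar^{1/20}. \label{cert}
\end{equation}
\end{corollary}

\emph{Proof.} Since $Q_k$ is a contraction, Theorem~\ref{main} gives the first claim and $\|\mathcal K_k\psi\|^2\le\|Q_k\psi\|^2+3\hbar^{1/16}$. Insert this into \eqref{post}, and use $2\hbar^{1/8}+6n\hbar^{1/16}\le\hbar^{1/20}$. \qed

The right side of \eqref{cert} involves no exact quantum calculation. Conversely, the error is at least $1-\|\mathcal K_k\psi\|$.

\subsection{Arbitrarily many Ehrenfest times}

\begin{theorem}\label{mean}
For $\Omega$ of type {\rm(i)} or {\rm(ii)} and $k\le n$,
\begin{multline}
\int_\Omega\frac{dz}{|\Omega|}\,\|(\mathcal K_k-U^k)g_z\|^2\le\frac{2n\mu}{L}+3\hbar^{1/8}\\
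\le\frac{Cn^2N(C\hbar^{1/160})}{\log(1/\hbar)}+3\hbar^{1/8}. \label{meanbound}
\end{multline}
The bound tends to zero for $n=\lceil A\log(1/\hbar)\rceil$, however large the constant $A$. If $N(\delta)=O(\delta^\alpha)$ with $0<\alpha\le1$, it also tends to zero for $n=\lfloor\hbar^{-\alpha/320}\rfloor$.
\end{theorem}

\emph{Proof.} By Theorem~\ref{main} and \eqref{union}, the first inequality follows once we show that, for $k\le n$, the mean of $\langle U^kg_z|1-\hat\chi|U^kg_z\rangle$ is at most $\mu+Cn^2\hbar^{1/2}$. This mean equals
\begin{equation}
\int_\Omega\frac{dz}{|\Omega|}\int dw\,[1-\chi(w)]\,\mathcal P_k(w,z), \label{absorb}
\end{equation}
where $\mathcal P_k=|\langle g_w|U^k|g_z\rangle|^2/2\pi\hbar$ has unit integral in each variable.

In case (ii), $U$ conjugates the Weyl translation by a vector of $\Gamma$ into the translation by its image under the shear $(q,p)\mapsto(q+Tp,p)$, which permutes $\Gamma$. Also, $\chi$ is $\Gamma$-periodic. Translating each cell of the $w$-plane back to $\Omega$ therefore unfolds the $z$-integral to the whole plane, and \eqref{absorb} is at most $\mu$.

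In case (i), the points $w\in\Omega$ contribute at most $\mu$. The others contribute at most $\mathcal E_k/|\Omega|$, where
\[
\mathcal E_k=\int_\Omega dz\int_{\Omega^c}dw\,\mathcal P_k=2\pi\hbar\operatorname{Tr}\big(\hat\Omega-\hat\Omega U^k\hat\Omega U^{-k}\big)
\]
and $\hat\Omega=\Op(\mathbf 1_\Omega)$. In Hilbert-Schmidt norm,
\[
\mathcal E_k-\mathcal E_0=\pi\hbar\,\|\hat\Omega-U^k\hat\Omega U^{-k}\|_{\rm HS}^2,
\]
so the triangle inequality gives $\mathcal E_k\le\mathcal E_0+k^2\mathcal E_1$. The Heisenberg operators $\hat q$ and $\hat p$ obey the classical map exactly, and $V'$ is Lipschitz. Thus $\int|w-\Phi^kz|^2\mathcal P_k\,dw\le C\hbar$ for $k=0,1$. Chebyshev's inequality and the invariance of $\Omega$ yield
\[
\mathcal E_0,\,\mathcal E_1\le\int_\Omega\min\Big(1,\frac{C\hbar}{\operatorname{dist}(z,\partial\Omega)^2}\Big)dz\le C\hbar^{1/2}.
\]
This proves the first inequality. The remaining statements follow from Lemma~\ref{dos} and $L\ge\log(1/\hbar)/C$. \qed

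Theorem~\ref{mean} covers the coserf map inside any smooth closed invariant curve, and the standard map at every kicking strength. The quantity $n\mu/L$ also bounds the fraction of trajectories in $\Omega$ whose weight in \eqref{pruned} differs from one. Over any fixed number of Ehrenfest times, that fraction tends to zero.

\subsection{Relaunching the absorbed amplitude}

The operator $1-\hat\chi$ expands a state in coherent states that are about to cross a fold. Instead of losing these, we may launch them as new trajectories with unit prefactor. This defines, recursively,
\begin{equation}
\mathcal U_k=\mathcal K_k+\sum_{0<lL<k}\mathcal K_{k-lL}(1-\hat\chi)\,\mathcal U_{lL}.
\end{equation}
Time-sliced HK schemes \cite{BB} restart all trajectories at regular intervals. Here only those approaching folds are restarted.

\begin{theorem}\label{relaunch}
For all $k\le n\le\hbar^{-1/160}$,
\begin{equation}
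\|\mathcal U_k-U^k\|\le\hbar^{1/20}.
\end{equation}
\end{theorem}

\emph{Proof.} Put $Y_0=1$ and $Y_l=(1-\hat\chi)\mathcal U_{lL}$, and split
\[
\mathcal U_k=\mathcal Q_k+E_k,\qquad\mathcal Q_k=\sum_{0\le lL<k}Q_{k-lL}Y_l.
\]
Assume inductively that $\|Y_l\|\le2$ for $lL<k$. Theorem~\ref{main} gives $\|E_{k'}\|\le2\lceil n/L\rceil\hbar^{1/16}$ for $k'\le k$. We have $\mathcal Q_k=U^k$ for $k\le L$. For $lL<k\le(l+1)L$,
\begin{align*}
\mathcal Q_k&=U^{k-lL}\big(\hat\chi\mathcal Q_{lL}+Y_l\big)\\
&=U^{k-lL}\big(\mathcal Q_{lL}+(1-\hat\chi)E_{lL}\big).
\end{align*}
The errors therefore add, and
\[
\|\mathcal U_k-U^k\|\le2\lceil n/L\rceil^2\hbar^{1/16}\le\hbar^{1/20},
\]
which also closes the induction. \qed

\section{Discussion}

Neither the area of an island nor the width of a filament appears in our hypotheses or error bounds. Filaments may become thinner than any power of $\hbar$ within the range \eqref{range}, and Theorem~\ref{main} is unaffected. In this range, fine classical structure can spoil HK only by producing folds. This makes the picture of \cite{TH,STH} precise, and it is consistent with the observation in \cite{LO} that some island chains leave the approximation intact.

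The criterion \eqref{fold} also differs from the practice of rejecting trajectories with large prefactors \cite{Kay,DLC}. Exponentially large prefactors are retained in $\mathcal K_k$, and yet its norm stays below $1+\hbar^{1/16}$. What is rejected is a cancellation in the growth of the prefactor.

When there are no folds, $\chi\equiv1$ and Theorem~\ref{main} concerns the standard HK propagator. For instance, if $V''\le0$, then $\langle u|\mathcal H_z|u\rangle\ge\|u\|^2/Cn^2$ for $u$ supported in $[-n,n]$. This excludes \eqref{quasi} for $n\le\hbar^{-1/320}/C$, even if the map has neutral fixed points.

The estimates carry over to the diagnostics used in \cite{LO}. For two states $\psi$ and $\phi$, the number $(\|\psi\|+\|\phi\|)\|\psi-\phi\|$ bounds both the $L^1$ distance between their marginals and $\pi\hbar$ times the uniform distance between their Wigner functions. Their overlaps with a normalized initial state differ by at most $\|\psi-\phi\|$.

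Several questions remain open. We do not decide whether the unpruned integral stays accurate when folds are present. The power law for $N(\delta)$ is not proved for the coserf or standard maps, so for them the accuracy of $\mathcal K_k$ without relaunching is unconditional only for multiples of $\log(1/\hbar)$. Our results are asymptotic and give no numerical bound at $\hbar=1$, the value used in \cite{LO}. Their range is shorter than the time $\hbar^{-1/2}$ over which a packet spreads along a regular orbit. Finally, they concern the exact integral \eqref{KF}, and not its evaluation on a grid.

\section{Conclusion}

We have shown that leading-order semiclassical propagation needs no hyperbolicity to survive beyond the Ehrenfest time. Once the trajectories through folds are removed, the Herman-Kluk integral reproduces an absorbing quantum evolution for a number of kicks algebraic in $1/\hbar$. The absorbed weight is visible in the normalization and is bounded by the density of states of the classical action's Hessian. On invariant regions it is negligible, on average, for any number of Ehrenfest times, and relaunching it recovers the exact evolution over the entire algebraic range.

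\section*{Appendix A: Proof of Lemma~\ref{coef}}

We express the coefficients through a boundary value problem and invert it by gluing local solutions, in the spirit of the resolvent expansions of localization theory \cite{FS}.

\emph{The boundary value problem.} In this appendix $z_{j+1}$ stands for $z_t$. Let $J_i$, $0\le i\le j$, be the Jacobian of $z_i\mapsto z_{i+1}$. As a function of $z_i$, it is holomorphic in a fixed tube and bounded there together with its inverse. Extend $\zeta$ linearly to $\mathbb C^2$ and put $e=\partial_\zeta z_0=(1,-\ii)/2$. Then $\zeta(e)=1$, $\zeta(\bar e)=0$ and $Z_t=\zeta(J_j\cdots J_0e)$. For a real matrix $M$ of unit determinant,
\begin{equation}
|\zeta(Me)|=\tfrac12\big(\|M\|+\|M\|^{-1}\big). \label{Zsize}
\end{equation}

On sequences $(w_0,\dots,w_{j+1})$ in $\mathbb C^2$ with $w_0\in\mathbb Ce$ and $w_{j+1}\in\mathbb C\bar e$, define
\[
(\mathcal Lw)_i=w_{i+1}-J_iw_i,\qquad0\le i\le j.
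\]
This is a square matrix of size $2(j+1)$. Eliminating the interior unknowns shows that $\det\mathcal L$ is a nonzero constant times $Z_t$.

The vectors $X_i=Dz_i$ obey $X_{i+1}=J_iX_i$, with $X_0\in\mathbb Ce$ and $\zeta(X_{j+1})=1$. Hence
\begin{equation}
(X_0,\dots,X_j,X_{j+1}-e)=\mathcal L^{-1}(0,\dots,0,-e). \label{X}
\end{equation}
The function $\beta$ is the first component of $X_{j+1}$, and $\kappa=\operatorname{tr}(\mathcal L^{-1}D\mathcal L)$. The matrix $D\mathcal L$ has at most $4n$ nonzero entries, which come from $X_i\cdot\nabla J_i$. It therefore suffices to represent the entries of $\mathcal L^{-1}$, at clear points, by functions with $\|\cdot\|_m\le\Lambda^2$.

\emph{Local solutions.} Fix $i\le j$, a coordinate vector $v\in\mathbb C^2$, and a reference value $z^*$ for $z_i$, with $z^*\notin B$ if $i\ge L$. Let $a$ be the smaller of $i$ and the first $k\ge0$ with $\sigma_{-k}(z^*)>\Lambda$. Let $b\ge1$ be the smaller of $j+1-i$ and the first $k\ge0$ with $\sigma_k(z^*)>\Lambda$. Then $(a,b)$ is a window of $z^*$ that violates \eqref{fold}, either because $z^*\notin B$ or because $a<L$.

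Along the orbit of $z^*$, let $M=J_{i+b-1}\cdots J_{i-a}$. This differs from $M_bM_{-a}^{-1}$ at most by a bounded and boundedly invertible factor, due to an incomplete last step. Thus
\[
\|M\|\ge\Lambda^{-1/2}\sigma_{-a}\sigma_b/C.
\]
Along the same orbit, solve
\[
w_{l+1}-J_lw_l=\delta_{li}v,\qquad i-a\le l<i+b,
\]
with $w_{i-a}=ce$ and $w_{i+b}=c'\bar e$. Transporting the source to the right end gives $c'\bar e-cMe=v'$, where $|v'|\le C\sigma_b$. Applying $\zeta$ and using \eqref{Zsize} determines $c$. Transporting it to the left end and applying $q-\ii p$ determines $c'$ in the same way. The result is
\[
|c|\le C\Lambda^{1/2}/\sigma_{-a},\qquad|c'|\le C\Lambda^{1/2}/\sigma_b.
\]
Propagating inward from the two ends gives $|w_l|\le C\Lambda^{3/2}$.

Extend $w$ by zero, which respects the boundary conditions of $\mathcal L$. Keeping $w$ fixed, evaluate $\mathcal L$ on a trajectory with complex $z_i$ in the ball $|z_i-z^*|\le10r$. Then $\mathcal Lw$ equals the source $\delta_{li}v$ plus a residual, which is holomorphic in $z_i$ by Lemma~\ref{stab}. Inside the window its entries are $O(\Lambda r\Lambda^{3/2})$. The left end contributes $O(|c|)$, but only if $a<i$, and in that case $\sigma_{-a}>\Lambda$. The right end contributes $O(|c'|)$, but only if $i+b\le j$, and in that case $\sigma_b>\Lambda$. Every entry of the residual is therefore $O(\Lambda^{-1/2})$.

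\emph{Gluing.} Tile the plane with squares of side $r$ and convolve their indicator functions with $\eta_r$. This gives a partition of unity with bounded overlap, supports of diameter less than $4r$, and derivatives bounded by $(C\Lambda^{10})^{|\gamma|}$ for $|\gamma|\le m$. For $i<L$, choose any $z^*$ in each support. For $i\ge L$, keep only the supports that contain some $z^*\notin B$. At clear points the retained functions of $z_i$ sum to one.

Use them to combine the local solutions into column $(i,v)$ of a matrix $G$, and the negatives of the residuals into the same column of a matrix $\mathcal R$. Then $\mathcal LG=1-\mathcal R$ at clear points. Each entry of these columns is a function of $z_i$ alone. Cauchy's estimates on polydisks of radius $r$, Leibniz's rule and \eqref{crit} bound the norms $\|\cdot\|_m$ of the entries by $C\Lambda^{3/2}$ for $G$ and by $C\Lambda^{-1/2}$ for $\mathcal R$.

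There are at most $2\Lambda^{1/4}$ rows, so the column sums of these norms are at most $C\Lambda^{7/4}$ and $C\Lambda^{-1/4}\le1/2$, respectively. The series $G\sum_{l\ge0}\mathcal R^l$ thus converges in the algebra \eqref{rep}, has entries of norm at most $\Lambda^2$, and equals $\mathcal L^{-1}$ at clear points. \qed

\section*{Appendix B: Proof of Lemma~\ref{defect}}

\emph{Remainders.} Let $\hat A=\hat q+\ii\hat p$. On functions $P(y)g_w$, where $y$ is the displacement from the center of $g_w$, the operator $\hat A-\zeta(w)$ acts on $P$ as $\hbar\partial_y$, and its adjoint acts as $2y-\hbar\partial_y$. The displaced oscillator
\[
\hat O_w=1+\frac{[\hat A-\zeta(w)]^\dagger[\hat A-\zeta(w)]}{2\hbar}
\]
has eigenvalues $1,2,\dots$, and the displacements of each eigenstate resolve the identity. Hence
\[
\int\frac{dw}{2\pi\hbar}\,\|\hat O_w^{-1}\phi\|^2=\frac{\pi^2}{6}\|\phi\|^2.
\]
Suppose that $g_{z_t}$ in \eqref{KF} is replaced by a state $h_z$ with $\|\hat O_{z_t}h_z\|\le\varepsilon$. Then $|\langle\phi|h_z\rangle|\le\varepsilon\|\hat O_{z_t}^{-1}\phi\|$, and the Cauchy-Schwarz inequality bounds the norm of the resulting operator by
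\begin{equation}
2\varepsilon R_*\sup|F|. \label{rem}
\end{equation}

\emph{The flow.} On $e^{\ii S_t/\hbar}g_{z_t}$, the operator $\ii\hbar\partial_t$ acts as multiplication by $H(z_t)-(\dot p_t-\ii\dot q_t)y$. Recall also that $P_2=\hbar^2\tilde D^2+\hbar\beta$.

During free motion, $\ii\hbar\partial_t-\hat H$ acts on this state as $T(y^2-\hbar)$, while $\ii\hbar\dot R_t=\hbar T(1-\beta)R_t$. The terms of order $\hbar$ cancel, leaving
\[
(\ii\hbar\partial_t-\hat H)K_t[F]=T\hbar^2K_t[\tilde D^2F].
\]
After division by $\hbar$, \eqref{Dbound} bounds this amplitude by $C\Lambda^{-8}\omega\le\theta\omega$.

During a kick, put $W=2TV$. Now $\ii\hbar\partial_t-\hat H$ acts as $-[W(x)-W(q_t)-W'(q_t)y]$, while $\ii\hbar\dot R_t=\hbar\beta W''R_t/2$. Expand $W$ about $q_t$ through degree $s+2$. The terms of order $\hbar$ cancel again, and we are left with a remainder and the amplitude
\[
-\frac{\hbar^2}{2}\tilde D^2(W''F)-\sum_{d=3}^{s+2}P_d\Big(\frac{W^{(d)}}{d!}F\Big).
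\]
Here $W^{(d)}(q_t)/d!$ is a function of $z_j$ with norm at most $C^d$. After division by $\hbar$, the first term has norm at most $C\Lambda^{-8}\omega\le\theta\omega/2$, and we assign it to $F_1$. The term $d=l+2$ uses $l+2\le3l$ derivatives. By \eqref{Pbound} its norm is at most
\[
\Lambda^{40}(C\Lambda^{-18})^{l+2}\omega\le\theta^l\omega/2,
\]
and we assign it to $F_l$.

The Taylor remainder $\varrho(y)$ has order $d=s+3$, with $|\varrho|\le C^d|y|^d$, $|\varrho'|\le C^d|y|^{d-1}$ and $|\varrho''|\le C^d|y|^{d-2}$. We have
\[
\hat O_{z_t}(\varrho g_{z_t})=(\varrho+y\varrho'-\hbar\varrho''/2)g_{z_t}
\]
and $\||y|^dg_{z_t}\|\le(d\hbar)^{d/2}$. After division by $\hbar$, \eqref{rem} applies with
\[
\varepsilon\le\Lambda^{40}(C\Lambda^{-39/2})^{s+3}\le\theta^s/2.
\]

\emph{The insertion.} In $\Op(f_j)g_{z_j}$, expand $f_j(w)$ about $z_j$ through degree $s$. The constant term produces $K_j[F]$. A monomial of degree $l\ge1$ in $w-z_j$ is a combination of products of $\zeta(w-z_j)$ and its conjugate, with coefficients whose absolute values sum to at most one. Anti-Wick quantization turns these products into antinormally ordered products of $\hat A-\zeta(z_j)$ and its adjoint. The quantized monomial therefore maps $g_{z_j}$ to
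\[
\sum_{d\le l}c_d\,\hbar^{(l-d)/2}y^dg_{z_j},\qquad\sum_d|c_d|\le(l+2)^l.
\]
Its coefficient $F'\,\partial^\gamma f_j(z_j)/\gamma!$ is admissible. We replace $y^d$ by $P_d$ and use \eqref{Pbound}, together with $\sum_{|\gamma|=l}1/\gamma!\le2$. This gives an amplitude $F_l$ with
\begin{align*}
|F_l|_{3s-2l}&\le2(m/\rho)^l(l+2)^l\Lambda^{-18l}\omega\\
&\le(C\Lambda^{-4})^l\omega\le\theta^l\omega.
\end{align*}

The Taylor remainder is at most $\|f_j\|_{3s}(|w-z_j|/\rho)^{s+1}$. Insert it into the integral defining $\Op$, and use
\begin{gather*}
|\langle g_w|g_{z_j}\rangle|=e^{-|w-z_j|^2/4\hbar},\\
\|\hat O_{z_j}g_w\|\le C\big(1+|w-z_j|^2/\hbar\big).
\end{gather*}
Then \eqref{rem} applies to the amplitude $F'$, with
\[
\varepsilon\le\|f_j\|_{3s}\big(C\sqrt{s\hbar}/\rho\big)^{s+1}\le\|f_j\|_{3s}\,\theta^s/2,
\]
since $\sqrt{s\hbar}/\rho\le C\Lambda^{-15/2}$. \qed

\end{document}
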